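# When Data Is Always Good or Always Bad: Price Discrimination with Arbitrary Demand Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** When does every refinement of a monopolist's consumer data raise welfare, and when does every refinement lower it? Farboodi, Haghpanah and Shourideh (2025) answer this question for differentiable demand curves with strictly concave revenue and monopoly prices that solve a first-order condition. We answer it for arbitrary demand curves with finite total surplus. Monotonicity itself forces the seller's price to vary regularly across markets, and forces all demand curves to be combinations of two curves over the prices charged. A new asymmetry appears at corners: bunching at the lowest price is compatible only with harmful information, and bunching at the highest price only with beneficial information. We also find the sharp bounds on the change in consumer surplus per dollar of profit from data, and show that with two products no bounded number of demand systems suffices for such a reduction.

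## 1 Introduction

A regulator who must decide whether a firm may use consumer data for pricing seldom knows what the firm has already learned or what it will learn next. The decision is easy only if additional data moves welfare in the same direction whatever the data is. Farboodi, Haghpanah and Shourideh (2025), henceforth FHS, characterize when this happens. In their model data is informative about a consumer's type, and each type has its own demand curve.

Their characterization assumes that each demand curve is differentiable and strictly decreasing on an interval, that revenue is strictly concave there, and that the monopoly price solves the first-order condition. This excludes empirical distributions of values, mass points inside the support, gaps in the support and multi-peaked revenue. It also excludes some very simple markets. Suppose that one type has values uniform on $[2,3]$ and another has values uniform on $[2,5]$. The first type's monopoly price is at a corner, and the seller charges exactly $2$ in a whole range of segments.

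We remove all of these assumptions.

**First result.** Unless one price is optimal for almost every type, welfare is monotone in information if and only if four conditions hold.

- Some interval of prices dominates all other prices, type by type.
- On that interval, every demand curve is a nonnegative combination of two curves.
- The rate at which the seller trades revenue from one curve for revenue from the other rises regularly with the price.
- One explicit function of the price is monotone, and segments do not bunch at the wrong end of the interval.

The spanning condition discovered by FHS is therefore necessary for every family of demand curves. Differentiability and concavity are not necessary: information can be monotonically good when a revenue curve is strictly convex, with a dense set of kinks, over the prices charged. The restriction on bunching is new. In the uniform example it leaves room for information to be monotonically bad for total surplus, as it turns out to be. But it prevents information from being monotonically good, however much weight is placed on profit.

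**Second result.** We compare the change in consumer surplus caused by additional data with the profit that the data generates. If the first three conditions cannot be met, this ratio is unbounded in both directions. If they are met, we give its exact infimum and supremum.

Section 2 presents the model. Section 3 states the characterization and discusses it. Section 4 gives the bounds, and Section 5 concludes. Proofs are in the Appendix.

### 1.1 Related Literature

The closest result is Theorem 1 of FHS. The model, the monotonicity properties, the spanning condition, and the idea of writing the slope of the value function in terms of price are theirs. Their reduction to two curves uses duality for persuasion problems in which the receiver obeys a first-order condition (Kolotilin, Corrao and Wolitzky, 2025). No such condition is available here, so we derive the regularity we need from the curvature of the value function. The link between that curvature and the value of information comes from Blackwell (1953) and Kamenica and Gentzkow (2011). We also use the standard identification of optimal payoff vectors with subgradients of a decision maker's value, as in De Lara and Gossner (2020).

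Bergemann, Brooks and Morris (2015) study segmentations when each type has a single value. FHS reach that case only as a limit, whereas our theorem contains both models. The classical literature, including Aguirre, Cowan and Vickers (2010) and Cowan (2012), compares uniform pricing with full separation of smooth markets.

Two recent papers use curvature arguments for other kinds of information. Kuwahara (2026) characterizes when public information about a common demand state helps consumers, assuming a smooth and regular distribution of tastes. Bonatti, Huang and Villas-Boas (2026) study an individual's gain or loss from privacy.

## 2 Model

A seller has constant marginal cost, normalized to zero. Types $\theta$ lie in a Polish space $\Theta$ and have prior distribution $\mu_0$. Type $\theta$ demands $D(p,\theta)\ge0$ at price $p>0$. The function $D$ is measurable, and each $D(\cdot,\theta)$ is nonincreasing, left-continuous and not identically zero. Any distribution of values that puts mass above zero gives such a curve. Revenue and consumer surplus are
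$$R(p,\theta)=pD(p,\theta),\qquad CS(p,\theta)=\int_p^\infty D(z,\theta)\,dz .$$

**Assumption 1.** Total surplus is finite: $\int CS(0,\theta)\,d\mu_0(\theta)<\infty$.

A *market* is a distribution $\mu$ over types with finite total surplus. We write $D(p,\mu)$, $R(p,\mu)$ and $CS(p,\mu)$ for averages under $\mu$. The function $R(\cdot,\mu)$ is upper semicontinuous. It vanishes at $0$ and at $\infty$, because $R(p,\mu)\le2\int_{p/2}^pD(z,\mu)\,dz$. It therefore attains a maximum $\Pi(\mu)>0$. A market is *interior* if it has a density with respect to $\mu_0$ that is bounded and bounded away from zero.

A *pricing rule* measurably selects an optimal price $p(\mu)$ in every market. Some convention on ties is unavoidable. If all types share one unit-elastic demand curve, tie-breaking alone can make welfare respond to data in any way.

Call a nondegenerate interval of prices a *plateau* if any two prices in it yield the same revenue from almost every type. A rule is *consistent* if it uses at most one price from each plateau, across the markets that are absolutely continuous with respect to $\mu_0$. Charging the lowest optimal price is consistent, as is charging the highest. Under the assumptions of FHS every rule is consistent.

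A *segmentation* $\sigma$ is a distribution over markets with mean $\mu_0$. It *refines* $\sigma'$ if there are random markets $\mu\sim\sigma$ and $\mu'\sim\sigma'$ with $\mathbb E[\mu\mid\mu']=\mu'$. For a weight $\beta\in\mathbb R$ on profit, let
$$V=CS+\beta R,\qquad W(\mu)=V(p(\mu),\mu).$$
Consumer surplus is the case $\beta=0$, and total surplus is the case $\beta=1$. The weight $\alpha\in(0,1]$ that FHS place on consumers corresponds to $\beta=(1-\alpha)/\alpha$.

## 3 Welfare-Monotonicity for Arbitrary Demand Curves

**Definition 1 (Welfare-monotonicity).** Under a given rule, information is *monotonically bad* ($\beta$-IMB) if $\mathbb E_\sigma W\le\mathbb E_{\sigma'}W$ whenever $\sigma$ refines $\sigma'$. It is *monotonically good* ($\beta$-IMG) if the reverse inequality always holds. When no rule is named, we mean that the property holds under some consistent rule.

If optimal prices are unique, there is only one rule. Section 3.3 returns to rules that are prescribed in advance.

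The next definition collects the conditions that do not involve $\beta$.

**Definition 2 (Basis).** A *basis* consists of an interval $I=[p_L,p_H]$, with $0<p_L<p_H<\infty$, and continuous nonincreasing functions $D_L,D_H:I\to\mathbb R_+$. With $R_i(p)=pD_i(p)$, the following must hold for some set $\Theta_0$ of prior probability one.

**(A) Dominance.** For each price $q$ there is $p\in I$ such that $R(q,\theta)\le R(p,\theta)$ for all $\theta\in\Theta_0$.

**(B) Spanning.** There are measurable $f_L,f_H\ge0$ such that
$$D(p,\theta)=f_L(\theta)D_L(p)+f_H(\theta)D_H(p)\qquad\text{for all }p\in I,\ \theta\in\Theta_0 .$$
The ratio $f_H/f_L$ has essential infimum $0$ and essential supremum $\infty$.

**(C) Regular trade-off.** On $(p_L,p_H)$ both $R_i$ are locally Lipschitz, $R_H$ is strictly increasing, and
$$R_L'=-m\,R_H'\quad\text{almost everywhere}.$$
Here $m$ is a positive continuous function that has a right derivative $m'\in(0,\infty)$ at every point.

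The requirement on $f_H/f_L$ makes $D_L$ and $D_H$ the extreme curves of the family. With finitely many types and a full-support prior, $\Theta_0=\Theta$ and the two curves are, up to scale, those of two actual types.

The function $m$ is uniquely determined by the two curves and is strictly increasing. Let $m_L\ge0$ and $m_H\le\infty$ be its limits at $p_L$ and $p_H$. On $(p_L,p_H)$ define
$$\Gamma^\beta(p)=\int_p^{p_H}D_H(z)\,dz+\beta R_H(p)-\frac{D_L(p)+m(p)D_H(p)}{m'(p)} .\tag{1}$$

A basis also determines prices. For a market concentrated on $\Theta_0$, let $F_i(\mu)=\int f_i\,d\mu$, and call $x(\mu)=F_H(\mu)/F_L(\mu)\in[0,\infty]$ its *index*. The *rule of the basis* charges $P(x(\mu))$, where
$$P(x)=\begin{cases}p_L,&x\le m_L,\\ m^{-1}(x),&m_L<x<m_H,\\ p_H,&x\ge m_H.\end{cases}$$
In all other markets, which have probability zero under every segmentation, it charges the lowest optimal price.

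**Theorem 1 (Welfare-monotonicity).** *If some price is optimal for almost every type, then $\beta$-IMB and $\beta$-IMG both hold. Otherwise, $\beta$-IMB ($\beta$-IMG) holds if and only if there is a basis such that*

**(D)** *$\Gamma^\beta$ is nonincreasing and $m_H=\infty$ (respectively, $\Gamma^\beta$ is nondecreasing and $m_L=0$).*

*The property then holds under the rule of that basis. Conversely, every consistent rule under which it holds agrees with the rule of such a basis in all interior markets.*

The conditions depend on the prior only through its null sets. We discuss first the role of (D), and then why a basis must exist.

### 3.1 Two Demand Curves

**Proposition 1.** *The rule of a basis is optimal and consistent. Under this rule the following are equivalent:*

1. *$\beta$-IMB ($\beta$-IMG) holds;*
2. *$W$ is concave (convex) on the interior markets;*
3. *the corresponding version of (D) holds.*

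Up to a constant, $\Gamma^\beta(p)$ is the marginal welfare from adding $H$ consumers to a market whose price is $p$. The first two terms in (1) account for the surplus of the added consumers and the revenue from them. The last term is the loss that the resulting price increase imposes on existing buyers.

This explains the asymmetry in (D). If $m_L>0$, markets with a low index bunch at $p_L$. The loss is zero in those markets and switches on when the price begins to rise, which is compatible with concavity. If $m_H<\infty$, the loss switches off when the price reaches $p_H$, which is compatible with convexity. The proof shows that the opposite curvature is impossible even if the switch is gradual.

Optimal prices are unique in each of the following examples.

**Example 1 (Bunching at the bottom).** Let values be uniform on $[2,3]$ or on $[2,5]$. Take $I=[2,\frac52]$, $D_L=3-p$ and $D_H=(5-p)/3$. Then
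$$m=\frac{3(2p-3)}{5-2p},\qquad m_L=3,\qquad m_H=\infty,\qquad \Gamma^\beta=\Big(\beta-\frac32\Big)R_H+\text{constant}.$$
So $\beta$-IMB holds exactly when $\beta\le\frac32$, and $\beta$-IMG holds for no $\beta$.

**Example 2 (Bunching at the top).** Let type $H$ have values uniform on $[\frac45,\frac85]$. Let type $L$ have demand
$$c\Big(\frac{\sqrt{1-p^2}}{p}+\frac34\Big)\quad\text{on }\Big[\frac12,\frac9{10}\Big],$$
constant below this interval and zero above it, where $c>0$ is a normalizing constant. On $I=[\frac35,\frac45]$ we have $R_H=p$, and
$$m=c\Big(\frac p{\sqrt{1-p^2}}-\frac34\Big),\qquad m_L=0,\qquad m_H<\infty,\qquad \Gamma^0=\frac45-\frac1p .$$
So $\beta$-IMG holds for every $\beta\ge0$.

**Example 3 (Rough demand).** Let $s:[1,2]\to[1,2]$ be any measurable function, and let $m=(p-1)/(3-p)$. On $I=[1,2]$ set
$$R_H(p)=1+\varepsilon\int_1^ps(z)\,dz,\qquad R_L(p)=1-\varepsilon\int_1^pm(z)s(z)\,dz .$$
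Let both demands equal one below $I$ and zero above it. For small $\varepsilon>0$ these are demand curves, and they form a basis with $m_L=0$.

At $\varepsilon=0$, expression (1) with $\beta=0$ has derivative $(3-p)/p^2\ge\frac14$. The terms involving $\varepsilon$ have Lipschitz constant $O(\varepsilon)$. Hence, for small $\varepsilon$, $\beta$-IMG holds for every $\beta\ge0$.

If $s$ is increasing and jumps at every rational, then $R_H$ is strictly convex on $I$ with a dense set of kinks. Thus (C) cannot be strengthened to differentiability or to concavity.

### 3.2 From Many Demand Curves to Two

The main work is in the following result.

**Proposition 2.** *Suppose that $\beta$-IMB or $\beta$-IMG holds under a consistent rule. On the interior markets, either the rule is constant at a price that is optimal for almost every type, or it coincides with the rule of a basis.*

The proof has three steps.

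**Step 1: Curvature regularizes the price.** Monotonicity makes $W$ concave or convex, and hence continuous on the interior markets. This rules out jumps in the price. Along a line of markets, the slope of $W$ then controls the speed of the price. A Gronwall inequality shows that the price cannot pause between two stretches on which it moves.

**Step 2: Markets with the same price respond alike.** The function $W$ is linear on the set of markets charged a given price. Its curvature therefore forces its derivative in a transversal direction to be constant on that set. As we move in that direction, profit and distance travelled solve a system of two linear differential equations in the price, and the system is the same for all starting markets. Every revenue curve is a fixed linear function of a solution. Revenue curves therefore span at most two dimensions.

**Step 3: Recovering the basis.** The extreme rays of the resulting planar cone give $D_L$ and $D_H$. A minimax argument gives dominance.

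### 3.3 Discussion and Connections to Earlier Results

**The smooth case.** Suppose that $R_L$ and $R_H$ are twice differentiable on $I$, with negative second derivatives and $R_L'(p_L)=R_H'(p_H)=0$. Then $m=-R_L'/R_H'$ has a positive derivative and runs from $0$ to $\infty$. Condition (C) and the endpoint requirements in (D) hold automatically. The expression in FHS's Theorem 1(ii) is the slope of welfare in the share $x/(1+x)$, while ours is the slope in $x$. The two monotonicity tests are therefore equivalent.

FHS also require *partial inclusion*: each type's monopoly price must lie in every other type's support. Example 2 violates this condition, since $\frac35<\frac45$. The example even satisfies their assumptions if the first-order condition may hold at an endpoint of the support, as it does for type $H$. Their necessity claim should thus be read as excluding that boundary case.

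**Discrete values.** Conditions (B) and (C) rule out mass points strictly between $p_L$ and $p_H$. This settles the question for all discrete distributions.

**Corollary 1.** *Suppose that each type's distribution of values is discrete or, more generally, singular with respect to Lebesgue measure. Then $\beta$-IMB or $\beta$-IMG holds if and only if some price is optimal for almost every type.*

In the model of Bergemann, Brooks and Morris (2015), welfare is therefore non-monotone whenever values are not all equal.

**Prescribed tie-breaking.** Theorem 1 pins down a given rule only in interior markets. With finitely many types, the remaining markets can be treated exactly.

**Corollary 2.** *Let $\Theta$ be finite, let $\mu_0$ have full support, and let the seller always charge the lowest optimal price, or always the highest. Then $\beta$-IMB ($\beta$-IMG) holds under this rule if and only if every nonempty $S\subseteq\Theta$ has a rule $p_S$ such that:*

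1. *$p_S$ is either a constant price optimal for all types in $S$, or the rule of a basis for $S$ that satisfies (D);*
2. *$p(\mu)=p_S(\mu)$ when $\mu$ has support $S$, and $p(\mu)\ge p_S(\mu)$ (respectively $\le$) when its support is a proper subset of $S$.*

**Two products.** The reduction needs no regularity, but it does need a single product. With two products, describe a quasilinear consumer by a convex, nonincreasing, differentiable surplus function $v(p,\theta)$ on $\mathbb R^2_+$. Demand is $-\nabla v$, and the seller posts two prices in each market.

**Proposition 3.** *For every $n\ge2$ there are $n+1$ two-product types with the following properties. Optimal prices are unique. The demand systems are linearly independent on the set of prices charged. Information is monotonically bad for both consumer surplus and total surplus.*

The construction uses homogeneous functions, in the spirit of the tractable demand systems of Armstrong and Vickers (2018).

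## 4 Beyond Monotonicity: Consumer Surplus per Dollar of Profit

Return to one product. For a refinement, let $\Delta CS$ and $\Delta\Pi\ge0$ be the changes in expected consumer surplus and expected profit. FHS bound welfare changes relative to the added variance of beliefs. We use the added profit, which is what the seller would pay for the data. Given a rule, define
$$\underline\kappa=\sup\{\kappa:\Delta CS\ge\kappa\,\Delta\Pi\text{ for all refinements}\},$$
$$\overline\kappa=\inf\{\kappa:\Delta CS\le\kappa\,\Delta\Pi\text{ for all refinements}\},$$
with $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$.

**Theorem 2 (Sharp bounds).** *Suppose that no price is optimal for almost every type.*

*(i) If there is no basis, then $\underline\kappa=-\infty$ and $\overline\kappa=\infty$ under every consistent rule.*

*(ii) Under the rule of a basis, let*
$$\mathcal S=\left\{\frac{\Gamma^0(q)-\Gamma^0(p)}{R_H(q)-R_H(p)}:\ p_L<p<q<p_H\right\}.$$
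*Then $\underline\kappa=\inf\mathcal S$ if $m_L=0$, and $\underline\kappa=-\infty$ otherwise. Likewise, $\overline\kappa=\sup\mathcal S$ if $m_H=\infty$, and $\overline\kappa=\infty$ otherwise.*

In Example 1, each dollar of profit from data costs consumers at least $\frac32$ dollars. In Example 2, each dollar brings them at least $\frac{25}{16}$ dollars. Neither constant can be improved.

Part (i) says that, for every $N$, some refinement has $\Delta CS>N\Delta\Pi$ and another has $\Delta CS<-N\Delta\Pi$. This is a statement about ratios, and the changes themselves may be small.

## 5 Conclusions

Whether data is always good or always bad can be decided without any assumption on the shape of demand. For a single product, the answer always reduces to two demand curves and one function of the price, together with a one-sided restriction on bunching. The same function gives the exact bounds on what consumers gain or lose per dollar of profit. With several products the reduction fails, and we leave a characterization of that case open.

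## References

Aguirre, I., S. Cowan and J. Vickers (2010). "Monopoly Price Discrimination and Demand Curvature." *American Economic Review* 100, 1601–1615.

Armstrong, M. and J. Vickers (2018). "Multiproduct Pricing Made Simple." *Journal of Political Economy* 126, 1444–1471.

Bergemann, D., B. Brooks and S. Morris (2015). "The Limits of Price Discrimination." *American Economic Review* 105, 921–957.

Blackwell, D. (1953). "Equivalent Comparisons of Experiments." *Annals of Mathematical Statistics* 24, 265–272.

Bonatti, A., Y. Huang and J. M. Villas-Boas (2026). "A Theory of the Effects of Privacy." *Management Science* 72, 3925–3947.

Cowan, S. (2012). "Third-Degree Price Discrimination and Consumer Surplus." *Journal of Industrial Economics* 60, 333–345.

De Lara, M. and O. Gossner (2020). "Payoffs-Beliefs Duality and the Value of Information." *SIAM Journal on Optimization* 30. arXiv:1908.01633.

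Farboodi, M., N. Haghpanah and A. Shourideh (2025). "Good Data and Bad Data: The Welfare Effects of Price Discrimination." arXiv:2502.03641; NBER Working Paper 34514.

Kamenica, E. and M. Gentzkow (2011). "Bayesian Persuasion." *American Economic Review* 101, 2590–2615.

Kolotilin, A., R. Corrao and A. Wolitzky (2025). "Persuasion and Matching: Optimal Productive Transport." *Journal of Political Economy* 133. arXiv:2311.02889.

Kuwahara, K. (2026). "When Public Information Helps Consumers." arXiv:2601.04942.

Sion, M. (1958). "On General Minimax Theorems." *Pacific Journal of Mathematics* 8, 171–176.

# Appendix

## A Proofs

### A.1 Consequences of Curvature

For $g\in L^\infty=L^\infty(\mu_0)$, write $D(q,g)=\int D(q,\theta)g(\theta)\,d\mu_0$, and similarly for $R$, $CS$, $V$ and $F_i$. Let $\mathcal K$ be the open convex cone of functions in $L^\infty$ with positive essential infimum.

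For $h\in\mathcal K$, let $p(h)$ be the price in the interior market with density proportional to $h$. Set $\Pi(h)=R(p(h),h)$ and $W(h)=V(p(h),h)$. Both are homogeneous of degree one, and $\Pi$ is convex. We write $W'(h;k)$ for the right derivative of $t\mapsto W(h+tk)$ at zero.

**Lemma 1.** *Under $\beta$-IMB ($\beta$-IMG), $W$ is concave (convex) on $\mathcal K$.*

*Proof.* Let $h=\lambda h_1+(1-\lambda)h_2$, where $h_1,h_2$ are bounded probability densities. For small $\varepsilon>0$, the function $(1-\varepsilon h)/(1-\varepsilon)$ is also a probability density. Giving it probability $1-\varepsilon$ and giving $h$ probability $\varepsilon$ defines a segmentation. Splitting $h$ into $h_1$ and $h_2$ refines this segmentation and changes welfare by
$$\varepsilon\big[\lambda W(h_1)+(1-\lambda)W(h_2)-W(h)\big].$$
This proves the claim for probability densities, and homogeneity extends it to $\mathcal K$. ∎

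In Lemmas 2–4, the rule is consistent and $W$ is either concave or convex on $\mathcal K$.

**Lemma 2.**

*(a) The maps $h\mapsto p(h)$ and $h\mapsto R(p(h),g)$ are continuous on $\mathcal K$, for each $g\in L^\infty$.*

*(b) The function $t\mapsto\Pi(h+tg)$ is continuously differentiable, with derivative $R(p(h+tg),g)$.*

*(c) If $h,h'\in\mathcal K$ have a common optimal price, then $p(h)=p(h')$. Consequently the level sets of $p$ are convex, and $p$ is monotone along every line in $\mathcal K$.*

*Proof.* (a) Both $\Pi$ and $W$ are locally bounded and convex or concave, so they are continuous. Let $h_n\to h$. Then $(1-\varepsilon_n)h\le h_n\le(1+\varepsilon_n)h$ with $\varepsilon_n\to0$. Continuity of $\Pi$ and of $W-\beta\Pi$ gives
$$R(p(h_n),h)\to\Pi(h),\qquad CS(p(h_n),h)\to CS(p(h),h).$$
By the first limit, the prices $p(h_n)$ stay in a compact subset of $(0,\infty)$. By upper semicontinuity, each limit point $q$ is optimal for $h$. By the second limit, $CS(q,h)=CS(p(h),h)$. Demand is positive at an optimal price, so $CS(\cdot,h)$ is strictly decreasing up to $\max\{q,p(h)\}$. Hence $q=p(h)$.

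Now choose $c$ with $ch\pm g\ge0$. Upper semicontinuity gives
$$\limsup_n R(p(h_n),ch\pm g)\le R(p(h),ch\pm g).$$
Subtracting $cR(p(h_n),h)\to cR(p(h),h)$ shows that $R(p(h_n),g)\to R(p(h),g)$.

(b) The stated derivative is a subgradient of a convex function of $t$, and it is continuous by (a).

(c) A common optimal price $q$ is optimal at every $h''$ on the segment from $h$ to $h'$. So $R(q,g)$ is a subgradient of $t\mapsto\Pi(h''+tg)$ at zero. By (b), $R(q,g)=R(p(h''),g)$ for all $g$. That is, $R(p(h''),\cdot)=R(q,\cdot)$ almost everywhere.

The prices $p(h'')$ form an interval by (a). If this interval were nondegenerate it would be a plateau, contrary to consistency. So $p$ is constant on the segment. Finally, a continuous function of one variable whose level sets are intervals is monotone. ∎

**Lemma 3.** *Let $h_t=h+tk$, for $t$ in the open interval $T$ on which $h_t\in\mathcal K$. Suppose that $p_t=p(h_t)$ is nondecreasing.*

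*(a) The price $p_t$ is locally Lipschitz and has a right derivative $\dot p_t$ everywhere. Moreover,*
$$W'(h_t;k)=V(p_t,k)-y_t,\qquad\text{where } y_t=D(p_t,h_t)\,\dot p_t .\tag{2}$$

*(b) On each compact subinterval of $T$ there is a constant $C$ such that, for $t<u$,*
$$0\le R(p_u,k)-R(p_t,k)\le C(p_u-p_t).$$

*(c) The derivative $\dot p_t$ is bounded away from zero on compact subsets of $\{t:\inf_Tp<p_t<\sup_Tp\}$. If $p_t$ is not constant, it does not attain its supremum when $W$ is concave, and it does not attain its infimum when $W$ is convex.*

*Proof.* (a) For $u>t$,
$$W(h_u)-W(h_t)=-\int_{p_t}^{p_u}D(z,h_t)\,dz+(u-t)CS(p_u,k)+\beta\big[\Pi(h_u)-\Pi(h_t)\big].$$
The integrand lies between $D(p_u,h_t)$ and $D(p_t,h_t)>0$. By Lemma 2(a), the former tends to the latter as $u\downarrow t$. Divide by $u-t$. Since $W$ has a finite right derivative, so does the price, and (2) follows.

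The function $W'(h_t;k)$ is monotone in $t$. The functions $V(p_t,k)$ and $D(p_t,h_t)=\Pi(h_t)/p_t>0$ are continuous. Hence $\dot p_t$ is locally bounded. A continuous function with a bounded right derivative is Lipschitz.

(b) The first inequality is convexity of $\Pi$. For the second, choose $c>0$ such that $g_u=k+ch_u\ge0$ throughout the subinterval. Since $p_u$ is optimal for $h_u$ and $D(\cdot,g_u)$ is nonincreasing,
$$R(p_u,k)-R(p_t,k)\le R(p_u,g_u)-R(p_t,g_u)\le(p_u-p_t)D(p_t,g_u).$$
The last factor is bounded on the subinterval.

(c) On a compact subinterval, (a) and (b) give
$$|V(p_u,k)-V(p_t,k)|\le C_1(p_u-p_t)\le C_2\int_t^uy_s\,ds\qquad(t<u).$$
If $W$ is concave, (2) therefore implies $y_t\le y_u+C_2\int_t^uy_s\,ds$. Gronwall's inequality, run backward from $u$, yields
$$y_t\le e^{C_2(u-t)}y_u .$$
Whenever $p_t>\inf_Tp$, there is $s<t$ with $y_s>0$. The last inequality then bounds $y$, and hence $\dot p$, away from zero on compact subsets of $T\cap[s,\infty)$. This proves both claims in the concave case.

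If $W$ is convex, the same reasoning gives $y_u\le e^{C_2(u-t)}y_t$. Whenever $p_t<\sup_Tp$, there is $s>t$ with $y_s>0$. Then $\dot p$ is bounded away from zero on compact subsets of $T\cap(-\infty,s]$, which proves both claims in this case. ∎

### A.2 Proof of Proposition 1

**The rule.** By (C), $R_L$ is strictly decreasing and $R_H$ is strictly increasing, so both are positive on $(p_L,p_H)$. Thus (B) implies that $F_L$ and $F_H$ are finite in every market concentrated on $\Theta_0$. By (A) they are not both zero.

On $I$, revenue in such a market is $F_LR_L+F_HR_H$, with derivative $(F_H-mF_L)R_H'$ almost everywhere. It is therefore strictly increasing up to $P(x(\mu))$ and strictly decreasing afterward. By (A), this price is optimal among all prices.

The functions $f_L,f_H$ are linearly independent because their ratio is not constant. Distinct prices in $I$ therefore give distinct revenue profiles, and the rule is consistent.

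**1 implies 2.** This is Lemma 1.

**2 implies 3.** The index maps $\mathcal K$ onto $(0,\infty)$. Indeed, its range is an interval. By the condition on $f_H/f_L$, functions of the form $\eta+\mathbf 1_A$ with small $\eta>0$ have indices arbitrarily close to $0$ and to $\infty$.

Given $0<a<b$, choose elements of $\mathcal K$ with $(F_L,F_H)=(1,a)$ and $(1,b)$. Parametrize the line through them as $h_x$, with direction $k$, so that
$$(F_L,F_H)(h_x)=(1,x),\qquad (F_L,F_H)(k)=(0,1).\tag{3}$$
Then $p(h_x)=P(x)$, and $D(\cdot,k)=D_H$ on $I$. For $x\in(m_L,m_H)\cap[a,b]$, equation (2) becomes
$$W'(h_x;k)=CS(p_H,k)+\Gamma^\beta(P(x)).$$
Since $a$ and $b$ are arbitrary, $\Gamma^\beta$ is monotone in the required direction.

If $m_H<\infty$, take $a<m_H<b$. The price along the line is then nonconstant and attains its supremum, so $W$ is not concave by Lemma 3(c). In the same way, $m_L>0$ rules out convexity.

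**3 implies 1.** Let
$$U_i(p)=\int_p^{p_H}D_i(z)\,dz+\beta R_i(p),\qquad w(x)=U_L(P(x))+xU_H(P(x)).$$
The function $w$ is continuous. The convex function $\max_I(R_L+xR_H)$ has the continuous subgradient $R_H(P(x))$, which is therefore its derivative. The integrals in $U_i$ are continuously differentiable in $p$. So the right derivative of $w$ is
$$w'(x)=\begin{cases}U_H(p_L),&0<x<m_L,\\ \Gamma^\beta(P(x)),&m_L<x<m_H,\\ U_H(p_H),&x>m_H.\end{cases}$$

Note that $\Gamma^\beta\le U_H$. Under the IMB version of (D), the third region is empty, $w$ is concave on the second, and its slope cannot jump upward at $m_L$. So $w$ is concave. Under the IMG version, the first region is empty, $w$ is convex on the second, and its slope cannot jump downward at $m_H$. So $w$ is convex.

For a market concentrated on $\Theta_0$,
$$W(\mu)=CS(p_H,\mu)+\widehat w(F_L(\mu),F_H(\mu)),$$
where
$$\widehat w(a,b)=aU_L(P(b/a))+bU_H(P(b/a)).$$
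The function $\widehat w$ is continuous on $\mathbb R_+^2\setminus\{0\}$, grows at most linearly, and equals $a\,w(b/a)$ for $a>0$. It thus has the same curvature as $w$. The quantities $CS(p_H,\mu)$ and $F_i(\mu)$ are linear in $\mu$ and integrable under every segmentation. The conditional Jensen inequality completes the proof. ∎

### A.3 Proof of Proposition 2

By Lemma 1, Lemmas 2 and 3 apply.

Suppose first that $p(h)=p^*$ on all of $\mathcal K$. Then, for each $q$, $R(p^*,\theta)\ge R(q,\theta)$ almost everywhere. Applying this to rational $q$ and using left-continuity shows that $p^*$ is optimal for almost every type.

From now on suppose that the rule is not constant on $\mathcal K$. Its range $p(\mathcal K)$ is then an interval with nonempty interior $J$.

**Lemma 4.** *The space of functions $\{R(\cdot,g)|_J:g\in L^\infty\}$ has dimension at most two.*

*Proof.* Three linearly independent functions are independent on some three points. It therefore suffices to prove the claim on each interval $[q_0,q_1]\subset J$.

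Choose $h_-,h_+\in\mathcal K$ with $p(h_-)<q_0$ and $p(h_+)>q_1$, and let $k=h_+-h_-$. Let $B$ be an open ball around $0$ in $L^\infty$, small enough that for all $\delta\in B$ the points $h_\pm+\delta$ lie in $\mathcal K$ and satisfy the same price inequalities.

The price is nondecreasing along the line $h_-+\delta+tk$. By Lemma 3(c), each $q\in[q_0,q_1]$ is charged at exactly one point of this line, which we write as
$$h(q,\delta)=h_-+\delta+\tau(q,\delta)k .$$
The function $\tau$ is Lipschitz in $q$, with right derivative $1/\dot p$. Because level sets of the price are convex and the point is unique, $h(q,\delta)$ is affine in $\delta$.

We claim that $W'(h(q,\delta);k)$ does not depend on $\delta$. Given $\delta,\delta'\in B$, write $\delta=\lambda\delta'+(1-\lambda)\delta''$ with $\delta''\in B$ and $0<\lambda<1$. On markets charged $q$, the function $W$ equals the linear function $V(q,\cdot)$. If $W$ is concave, it follows that for small $t>0$,
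$$W(h(q,\delta)+\lambda tk)-W(h(q,\delta))\ \ge\ \lambda\big[W(h(q,\delta')+tk)-W(h(q,\delta'))\big].$$
If $W$ is convex, the inequality is reversed. Divide by $\lambda t$, let $t\downarrow0$, and exchange the roles of $\delta$ and $\delta'$. This proves the claim.

By (2), the quantity $y$ at $h(q,\delta)$ is thus a function $y(q)$ of the price alone. By Lemma 3 it is measurable, bounded and bounded away from zero.

Let $\rho(q,\delta)=\Pi(h(q,\delta))>0$, which is Lipschitz in $q$. Demand at $h(q,\delta)$ equals $\rho/q$. Using Lemma 2(b), we obtain for almost every $q$
$$\frac{\partial\tau}{\partial q}=\frac{\rho}{q\,y(q)},\qquad \frac{\partial\rho}{\partial q}=\frac{R(q,k)}{q\,y(q)}\,\rho .$$
Define two functions that do not depend on $\delta$:
$$E(q)=\exp\int_{q_0}^q\frac{R(z,k)}{z\,y(z)}\,dz,\qquad G(q)=\int_{q_0}^q\frac{E(z)}{z\,y(z)}\,dz .$$
Integration gives
$$\rho(q,\delta)=\rho(q_0,\delta)E(q),\qquad \tau(q,\delta)=\tau(q_0,\delta)+\rho(q_0,\delta)G(q).$$
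Since $\rho(q,\delta)=R(q,h_-+\delta)+\tau(q,\delta)R(q,k)$, we conclude that
$$R(q,h_-+\delta)=\rho(q_0,\delta)\big[E(q)-G(q)R(q,k)\big]-\tau(q_0,\delta)R(q,k).$$
The right side is a linear combination of two fixed functions of $q$. The set $h_-+B$ spans $L^\infty$, so the lemma follows. ∎

We now construct the basis.

**The two curves.** Fix distinct $q_1,q_2\in J$. The profiles $R(q_1,\cdot)$ and $R(q_2,\cdot)$ are linearly independent in $L^1(\mu_0)$. Otherwise they would be proportional. Each price is optimal in some element of $\mathcal K$, so the profiles would then be equal, contradicting Lemma 2(c).

Choose $g_1,g_2\in L^\infty$ with $R(q_i,g_j)=\mathbf 1\{i=j\}$, and set
$$c(q)=\big(R(q,g_1),R(q,g_2)\big),\qquad z(\theta)=\big(R(q_1,\theta),R(q_2,\theta)\big).$$
By Lemma 4, for each $q\in J$ we have $R(q,\theta)=c(q)\cdot z(\theta)$ almost everywhere. Both sides are left-continuous in $q$. Using rational $q$, we find a single null set outside which the identity holds for all $q\in J$.

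Let $Z\subseteq\mathbb R_+^2$ be the closed convex cone generated by the support of the distribution of $z$. It is not contained in a line, so it is generated by two independent vectors $e_L,e_H$. Almost everywhere, $z=f_Le_L+f_He_H$ with integrable $f_L,f_H\ge0$. By minimality of $Z$, the ratio $f_H/f_L$ has essential infimum $0$ and essential supremum $\infty$ on $\{z\ne0\}$.

Put $R_i(q)=c(q)\cdot e_i$ and $D_i(q)=R_i(q)/q$ for $q\in p(\mathcal K)$. The vectors $e$ for which $c(q)\cdot e/q$ is nonnegative and nonincreasing on $J$ form a closed convex cone. This cone contains almost every $z(\theta)$, so it contains $Z$. Thus both $D_i$ are nonnegative and nonincreasing on $J$. For $q\in J$ and $g\in L^\infty$ we have
$$R(q,g)=F_L(g)R_L(q)+F_H(g)R_H(q).\tag{4}$$

An endpoint of $J$ that belongs to $p(\mathcal K)$ is charged at a limit, within $\mathcal K$, of markets with prices in $J$. To find such markets, follow a segment from a market charged the endpoint to one charged a price in $J$. By Lemma 2(a), identity (4) therefore holds on all of $p(\mathcal K)$, and the value of $R_i$ at such an endpoint is a limit of its values in $J$.

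**The price depends only on the index.** If $x(h)=x(h')$, then (4) makes the two revenue curves proportional on $p(\mathcal K)$. So $p(h)$ is optimal for $h'$, and $p(h)=p(h')$ by Lemma 2(c). Write $p(h)=P(x(h))$.

As in Section A.2, the index takes every value in $(0,\infty)$, and each interval $[a,b]$ is covered by a line satisfying (3). By Lemma 2, $P$ is continuous and monotone. Exchanging the labels $L$ and $H$ if necessary, we may take it to be nondecreasing.

By Lemma 3, $P$ is strictly increasing and locally bi-Lipschitz on $P^{-1}(J)$, with a positive finite right derivative. Let $m:J\to(0,\infty)$ be its inverse there. Then $m$ is locally Lipschitz and has a positive finite right derivative everywhere.

**Condition (C).** On a line satisfying (3), $R(\cdot,k)=R_H$ on $J$. By Lemma 3(b), $R_H$ is nondecreasing and locally Lipschitz on $J$. By Lemma 2(b), the function $\pi(x)=R_L(P(x))+xR_H(P(x))$ has continuous derivative $R_H(P(x))$. Hence
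$$R_L=\pi\circ m-mR_H$$
is locally Lipschitz, and $R_L'=-mR_H'$ almost everywhere.

If $R_H$ were constant on a subinterval of $J$, then $R_L$ would be constant there too. The rule would use every price in a plateau, which consistency forbids. So $R_H$ is strictly increasing, $R_L$ is strictly decreasing, and both are positive on $J$.

By (4), $R(q,\mu_0)\ge F_i(\mu_0)R_i(q)$, where $F_i(\mu_0)>0$. The left side is bounded and vanishes at $0$ and $\infty$. Therefore $J=(p_L,p_H)$ with $0<p_L<p_H<\infty$, and both $R_i$ extend continuously to $I=[p_L,p_H]$. These extensions agree with the values already assigned at endpoints that are charged.

**Conditions (A) and (B).** For $p\in I$, let $\widetilde R(p,\theta)=f_L(\theta)R_L(p)+f_H(\theta)R_H(p)$. Fix a price $q$, and consider
$$\phi(p,h)=\widetilde R(p,h)-R(q,h)\qquad\text{on } I\times\{h\in\mathcal K:\|h\|_\infty\le1\}.$$
This function is continuous and linear in $h$. By (C) it is continuous and single-peaked, hence quasiconcave, in $p$. Both sets are convex and $I$ is compact. Under these conditions Sion's (1958) minimax theorem gives
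$$\max_p\inf_h\phi=\inf_h\max_p\phi .$$
The right side is nonnegative, because $\phi(p(h),h)=\Pi(h)-R(q,h)$. So some $p\in I$ satisfies $R(q,\theta)\le\widetilde R(p,\theta)$ almost everywhere.

Discard the exceptional sets for all rational $q$, together with the earlier null sets, and call the remaining set $\Theta_0$. For an arbitrary $q$, take rationals increasing to $q$ and a convergent subsequence of the associated prices in $I$. Left-continuity gives a price $p\in I$ with
$$R(q,\theta)\le\widetilde R(p,\theta)\qquad\text{for all }\theta\in\Theta_0.\tag{5}$$
In particular $f_L+f_H>0$ on $\Theta_0$, since every type yields positive revenue at some price.

It remains to show that $R=\widetilde R$ at the endpoints of $I$. At $p_H$ this follows from left-continuity. At $p_L$, monotonicity of demand and (5) give a price $p\in I$ with
$$\widetilde R(p_L,\theta)\le R(p_L,\theta)\le\widetilde R(p,\theta)\qquad\text{for all }\theta\in\Theta_0 .$$
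Integrate against $h\in\mathcal K$ with $F_L(h)=1$, and let $F_H(h)\to0$. This yields $R_L(p_L)\le R_L(p)$. Since $R_L$ is strictly decreasing, $p=p_L$, and equality holds throughout.

This proves (A) and (B). Finally, $P$ is continuous and nondecreasing, takes values in $I$, and inverts $m$. It is therefore the function that defines the rule of this basis. ∎

### A.4 Proofs of Theorems 1 and 2

*Theorem 1.* Suppose that one price is optimal on a set of types of probability one. Charge it in every market concentrated on that set. This rule is consistent and makes expected welfare the same in all segmentations.

Suppose that there is no such price. Sufficiency is Proposition 1. For necessity, Proposition 2 gives a basis whose rule agrees with the given rule in interior markets. By Lemma 1, $W$ has the required curvature there. Proposition 1 then yields (D). ∎

*Theorem 2.* The inequality $\Delta CS\ge\kappa\Delta\Pi$ holds for all refinements exactly when $(-\kappa)$-IMG holds. The reverse inequality corresponds to $(-\kappa)$-IMB. Part (i) thus follows from Theorem 1.

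For part (ii), apply Proposition 1 to $\Gamma^{-\kappa}=\Gamma^0-\kappa R_H$. This function is nondecreasing if and only if $\kappa\le\inf\mathcal S$. It is nonincreasing if and only if $\kappa\ge\sup\mathcal S$. ∎

### A.5 Proofs for Section 3.3

*Corollary 1.* By Theorem 1, it suffices to show that there is no basis. Suppose there is one. For $\theta\in\Theta_0$, demand is locally Lipschitz on $(p_L,p_H)$ and has derivative zero almost everywhere. So it is constant there, and revenue is nondecreasing on $(p_L,p_H)$ in every interior market. But for $q\in(p_L,p_H)$, an interior market with index $m(q)$ has strictly decreasing revenue on $(q,p_H)$. This is a contradiction. ∎

*Corollary 2.* We treat IMB; the other case is symmetric. Every market has a bounded density. By the proof of Lemma 1 and Jensen's inequality, IMB is therefore equivalent to concavity of $W$ on the whole simplex. The prescribed rule is consistent for every subfamily $S$.

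Suppose that $W$ is concave. Apply Propositions 1 and 2 to $S$, with any full-support prior on $S$. This gives a rule $p_S$ as in condition 1 that equals $p$ on markets with support $S$. Its value function $W_S$ is continuous and concave on the closed face $\Delta S$. Concavity of $W$ implies $W\le W_S$ on the boundary of that face. Both rules charge optimal prices, and consumer surplus is strictly decreasing across optimal prices. So $W\le W_S$ is equivalent to $p\ge p_S$.

Conversely, suppose that conditions 1 and 2 hold. Every open segment in the simplex lies in the relative interior of one face $\Delta S$. On the segment $W=W_S$, and at its endpoints $W\le W_S$. Since $W_S$ is concave, $W$ is concave on the closed segment. ∎

*Proposition 3.* Let $Q=(\frac14,\frac34)^2$. Let $\chi$ be a smooth function that equals one on $\overline Q$ and has compact support in $(0,1)^2$. Define
$$v_0(p)=\tfrac12(1-p_1)_+^2+\tfrac12(1-p_2)_+^2,$$
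$$v_j=v_0+\varepsilon\chi g_j,\qquad g_j(p)=p_1^jp_2^{1-j},\qquad j=1,\dots,n .$$
On the support of $\chi$, the Hessian of $v_0$ is the identity, and its partial derivatives are negative and bounded away from zero. So every $v_j$ is convex and nonincreasing for small $\varepsilon>0$.

Revenue from type $0$ is $\frac12$ at $(\frac12,\frac12)$, is at most $\frac7{16}$ outside $Q$, and has Hessian equal to $-2$ times the identity on $Q$. For small $\varepsilon$, every market therefore has a unique optimal price vector, which lies in $Q$.

Let $a(p)=p_1+p_2-\varepsilon\sum_{j\ge1}\mu_jg_j(p)$, which is homogeneous of degree one. On $Q$, consumer surplus in market $\mu$ is $1-a(p)+\frac12|p|^2$, and revenue is $a(p)-|p|^2$. Optimality along the ray through the chosen price gives $a=2|p|^2$. Hence $\Pi(\mu)=|p|^2$, and consumer surplus equals $1-\frac32\Pi(\mu)$. Since $\Pi$ is convex, $\beta$-IMB holds for all $\beta\le\frac32$.

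The first-order condition is
$$2p=(1,1)-\varepsilon\sum_{j\ge1}\mu_j\nabla g_j(p).$$
At the market containing only type $0$, the derivatives of $p$ with respect to $\mu_1$ and $\mu_2$ are $-\frac\varepsilon2(1,0)$ and $-\frac\varepsilon2(2,-1)$. These are independent, so the set of prices charged has nonempty interior.

Suppose that $\sum_{j\ge0}c_j\nabla v_j=0$ on that set. By analyticity,
$$\Big(\sum_{j\ge0}c_j\Big)\big(p-(1,1)\big)+\varepsilon\sum_{j\ge1}c_j\nabla g_j(p)=0$$
on the whole positive quadrant. The gradients $\nabla g_j$ are homogeneous of degree zero, so scaling $p$ gives $\sum_{j\ge0}c_j=0$. Euler's identity then gives $\sum_{j\ge1}c_jg_j=0$. Dividing by $p_2$ produces a polynomial in $p_1/p_2$ that vanishes identically. Hence $c_1=\dots=c_n=0$, and so $c_0=0$. ∎
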